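\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{A short proof of the secondary term in the mean value of
$L(\tfrac12,\chi)$ in the hyperelliptic ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Florea found a secondary term of size $|D|^{1/3}\log_q|D|$, with an error of size $|D|^{1/4+\epsilon}$, in the sum of $L(1/2,\chi_D)$ over the monic square-free polynomials $D$ of degree $2g+1$ over $\mathbb{F}_q$. Jung showed that the coefficients of this term must depend on $g$ modulo $3$. We give a short proof of the complete formula, for every odd $q$. It rests on the symmetry of one power series in two variables, and it uses no Gauss sums, no Poisson summation and no approximate functional equation.
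\end{abstract}

\section{Introduction}

This paper concerns the first moment
\begin{equation}\label{moment}
M(g)=\sum_{D\in\cH_{2g+1}}L\big(\tfrac12,\chi_D\big),
\end{equation}
where $\cH_{2g+1}$ is the set of monic square-free polynomials of degree $2g+1$ in $\mathbb{F}_q[X]$, with $q$ fixed and $g\to\infty$. Its main term is due to Andrade and Keating \cite{ak}. For primes $q\equiv1\pmod 4$, Florea \cite{florea} discovered a further term of size $gq^{2g/3}$, with a remainder $O(q^{g(1+\epsilon)/2})$. Her statement needs one correction, which was made by Jung \cite{jung}: the further term comes from three poles of equal modulus, so its coefficients depend on $g$ modulo $3$. Jung also extended the formula to all odd $q$. Our purpose is to give a simpler proof of the theorem in this corrected and extended form.

\begin{theorem}[Florea, Jung]\label{main}
Let $q$ be an odd prime power and let $\epsilon>0$. Then
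$$
M(g)=\frac{C(1)}{2\zeta(2)}q^{2g+1}\left[(2g+1)+1+\frac{4}{\log q}\frac{C'}{C}(1)\right]
+q^{\frac{2g+1}{3}}R_g(2g+1)+O_{q,\epsilon}\big(q^{g(1+\epsilon)/2}\big).
$$
Here $\zeta(s)=(1-q^{1-s})^{-1}$,
$$
C(s)=\prod_P\left(1-\frac{1}{(|P|+1)|P|^s}\right),
$$
and $R_g$ is the explicit linear polynomial \eqref{R}, which depends on $g$ only through its class modulo $3$.
\end{theorem}

The formula is false if $R_g$ is replaced by a single polynomial, as it is in \cite{florea}. We recover this observation of Jung in Remark \ref{period}.

Over $\mathbb{Q}$, the first moment was evaluated by Jutila \cite{jutila}. The error term was reduced by Goldfeld and Hoffstein \cite{gh} and, for the smoothed moment, by Young \cite{young}. Under the Riemann hypothesis and the generalized Lindel\"of hypothesis, \v{C}ech obtained the analogue of Florea's secondary term and of her exponent $1/4$. (We rely for this result on the accounts in the introductions of \cite{cech} and \cite{gz}.) Gao and Zhao \cite{gz} did the same over $\mathbb{Q}(i)$.

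Two methods underlie these refined formulas. Florea and Jung, following Soundararajan \cite{sound} and Young, begin with the approximate functional equation, sieve for square-free $D$ and apply Poisson summation. They then evaluate Gauss sums to prime power moduli, and show that two integrals, each too large for the error term, cancel. \v{C}ech's method, described in \cite{cech}, belongs to the theory of multiple Dirichlet series \cite{gh,dgh}. It continues the series $\sum_d L(s,\chi_d)d^{-w}$ by means of a functional equation for imprimitive characters, which involves the same Gauss sums, and of Bochner's tube theorem.

Our plan is closest to \v{C}ech's: we continue the unmodified double series, reflect it and use convexity. From the first method we keep the separation of the dual sum into squares and non-squares. The proof is shorter for three reasons.
\begin{itemize}
\item Both variables of summation are kept square-free. Only primitive characters are dualized, so no Gauss sum appears and all odd $q$ are treated alike.
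\item In suitable coordinates the double series is a symmetric power series. The convexity step then amounts to exchanging two indices in Cauchy's estimate.
\item The same symmetry determines each double pole from a simple one. One calculation gives both terms of Theorem \ref{main}, and there is no cancellation to verify.
\end{itemize}
The arithmetic results that we quote are quadratic reciprocity, and the functional equation and Riemann hypothesis for hyperelliptic curves.

\section{Preliminaries and background}

We write $\cM$ for the set of monic polynomials in $\mathbb{F}_q[X]$, $\cH$ for the square-free ones, and $\cH_n$ for the elements of $\cH$ of degree $n$. The degree of $f$ is $d(f)$, and $|f|=q^{d(f)}$. Products over $P$ run over monic irreducible polynomials. For a complex variable $u$ we abbreviate
$$
u_P=u^{d(P)}.
$$
Thus $\cZ(u)=(1-qu)^{-1}$ equals $\prod_P(1-u_P)^{-1}$ for $|u|<1/q$. Implied constants may depend on $q$ and $\epsilon$, and we may assume that $0<\epsilon<1/4$.

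\subsection{Quadratic characters and their $L$-functions}

For $f,h\in\cM$ we regard the Jacobi symbol as a function of either entry, and put
$$
\chi_h(f)=\psi_f(h)=\Big(\frac hf\Big).
$$
For either kind of character, let $\cL(u,\chi)=\sum_{V\in\cM}\chi(V)u^{d(V)}$ and $L(s,\chi)=\cL(q^{-s},\chi)$. We use the following facts, for which see \cite{rosen,weil}.

Let $D\in\cH_n$ with $n\ge1$, and let $\lambda$ be $1$ for even $n$ and $0$ for odd $n$. Then $\cL(u,\chi_D)=(1-u)^\lambda N_D(u)$, where $N_D$ is the numerator of the zeta function of the curve $Y^2=D(X)$. The polynomial $N_D$ has degree $n-1-\lambda$, its zeros have modulus $q^{-1/2}$, and
\begin{equation}\label{fe}
N_D(u)=(\sqrt q\,u)^{n-1-\lambda}N_D\big(1/(qu)\big).
\end{equation}
The reciprocity law states that $\psi_f(h)=(-1)^{(q-1)d(f)d(h)/2}\chi_f(h)$.

We draw two consequences. First, $\cL(u,\psi_f)=\cL(\pm u,\chi_f)$, with the plus sign whenever $d(f)$ is even. So for $f\in\cH_n$ with $n\geq1$, the function $\cL(x,\psi_f)$ is a polynomial of degree $n-1$, and
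\begin{equation}\label{fepsi}
\cL(x,\psi_f)=\gamma_n(x)(\sqrt q\,x)^n\cL\Big(\frac1{qx},\psi_f\Big),\qquad
\gamma_n(x)=\begin{cases}\dfrac{1}{\sqrt q\,x}& n\text{ odd},\\[3mm]
\dfrac{1-x}{x(qx-1)}& n\text{ even}.\end{cases}
\end{equation}
Direct substitution shows that \eqref{fepsi} also holds for $f=1$, where $\cL=\cZ$.

Second, if $h\in\cM$ is not a square, then
\begin{equation}\label{weil}
\sum_{d(P)=j}\chi_h(P)\ll d(h)\,q^{j/2}.
\end{equation}
Indeed, write $h=Dl^2$ with $D\in\cH$, and compare the coefficients of $u^j$ in $\log\cL(u,\chi_D)$ given by the zeros and by the Euler product. Proper prime powers contribute $O(q^{j/2})$, and $\chi_h$ differs from $\chi_D$ on at most $d(h)$ primes.

\subsection{A preliminary lemma}

The Riemann hypothesis enters only through the next lemma. Its proof is a version of Littlewood's deduction of the Lindel\"of hypothesis.

\begin{lemma}\label{charsum}
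Let $\beta_1,\beta_2,\dots$ be complex numbers of modulus at most $B$, and put
$$
b(f)=\prod_{P\mid f}\beta_{d(P)},\qquad S_n(h)=\sum_{f\in\cH_n}b(f)\chi_h(f).
$$
Then $|S_n(h)|\le\sum_{f\in\cH_n}|b(f)|\ll_B q^{(1+\epsilon)n}$ for every $h\in\cM$. If $h$ is not a square, then
$$
S_n(h)\ll_B q^{(1/2+\epsilon)n}|h|^\epsilon.
$$
\end{lemma}

\begin{proof}
The first bound holds because $\prod_P(1+B|P|^{-1-\epsilon})$ converges. For the second, let $\pi_j$ be the sum in \eqref{weil}, and let $a(P)=\beta_{d(P)}\chi_h(P)u_P$. For small $u$,
$$
\sum_{n\ge0}S_n(h)u^n=\prod_P\big(1+a(P)\big)
=\exp\Big(\sum_{j\ge1}\beta_j\pi_ju^j\Big)\prod_P\big(1+a(P)\big)e^{-a(P)}.
$$
The factors of the last product are $1+O_B(|u_P|^2)$, and
$$
\pi_j\ll\min\big(q^j,\,d(h)q^{j/2}\big)\le d(h)^{1-\epsilon}q^{(1+\epsilon)j/2}.
$$
Hence the right side is holomorphic for $|u|<q^{-(1+\epsilon)/2}$. On $|u|=q^{-1/2-\epsilon}$ its modulus is at most $\exp(O_B(d(h)^{1-\epsilon}))\ll_B|h|^\epsilon$. Cauchy's estimate completes the proof.
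\end{proof}

\subsection{Outline of the proof}

In section \ref{setup} we define a symmetric power series $A(x,w)$ with $A(t,t)=\sum_gM(g)t^{2g}$, and rewrite it using \eqref{fepsi}. The squares in the dual sum form an Euler product, with poles on the curves $qwx^{2k}=\pm1$ (section \ref{squares}). The remaining terms contribute no poles (section \ref{nonsquares}). Once the poles are cleared, the coefficient of $x^iw^j$ is therefore at most about $q^{j/2}$. By symmetry it is also at most about $q^{i/2}$, and hence about $q^{(i+j)/4}$. This is the source of the exponent $1/4$, and is carried out in section \ref{symmetry}. In section \ref{last} we read off the theorem from the poles of $A(t,t)$.

\section{Setup of the problem}\label{setup}

Throughout, the variables $x,y,w,v$ are related by
$$
w=\sqrt q\,xy,\qquad v=\frac1{qx}.
$$
Define
$$
A(x,w)=\sum_{g\ge0}\ \sum_{D\in\cH_{2g+1}}x^{2g}\cL\Big(\frac{w}{\sqrt q\,x},\chi_D\Big).
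$$
Each summand is a homogeneous polynomial of degree $2g$ in $x$ and $w$, and \eqref{fe} says that it is symmetric. The coefficients of $A$ grow at most exponentially. So $A$ converges near the origin, and
\begin{equation}\label{sym}
A(x,w)=A(w,x),\qquad A(t,t)=\sum_{g\ge0}M(g)t^{2g}.
\end{equation}
In terms of $x$ and $y$,
\begin{equation}\label{oddpart}
A=\frac{F(x,y)-F(-x,y)}{2x},\qquad\text{where}\quad
F(x,y)=\sum_{D\in\cH}x^{d(D)}\cL(y,\chi_D).
\end{equation}
We shall first continue $A$, as a function of $(x,y)$, to the two regions
$$
\Delta=\{|x|<1,\ |y|<q^{-2}\},\qquad
\cU=\{q^{-1/2}<|x|<1,\ |y|<q^{-1}\}.
$$
In $\cU$ we have $|w|<q^{-1/2}$ and $q^{-1}<|v|<q^{-1/2}$.

From now on $b$ and $S_n$ are those of Lemma \ref{charsum} with $\beta_j=(1-x^{2j})^{-1}$. The bounds of that lemma are then locally uniform in $|x|<1$. Let $\kappa$ be the multiplicative function on $\cM$ given by
$$
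\kappa(P)=-\frac{x_Py_P^2}{1-x_P^2},\qquad
\kappa(P^2)=\frac{x_P^2y_P^2}{1-x_P^2},\qquad
\kappa(P^j)=0\quad(j\ge3).
$$
Locally uniformly for $|x|<1$ and $|y|<1/q$, these values are $O(|P|^{-2})$, and so
\begin{equation}\label{kappa}
\sum_{E\in\cM}|\kappa(E)|\,|E|^{1/4}\ll1.
\end{equation}

\begin{lemma}\label{swap}
For $|x|,|y|<1/q$ we have
\begin{equation}\label{F}
F(x,y)=\frac{1-qx^2}{1-qy^2}\sum_{f\in\cH}y^{d(f)}b(f)\cL(x,\psi_f)\sum_{E\in\cM}\kappa(E)\psi_f(E).
\end{equation}
This formula continues $(1-q^2x^2)A$ holomorphically to $\Delta$.
\end{lemma}

\begin{proof}
Comparing Euler factors gives
$$
\cL(y,\chi_D)=\cZ(y^2)\prod_{P\mid D}(1-y_P^2)\sum_{f\in\cH}\psi_f(D)y^{d(f)}.
$$
By absolute convergence we may sum over $D$ first, and obtain
$$
F(x,y)=\cZ(y^2)\sum_{f\in\cH}y^{d(f)}\prod_P\big(1+\psi_f(P)x_P(1-y_P^2)\big).
$$
Now \eqref{F} follows from the identity
$$
1+\psi_f(P)x_P(1-y_P^2)=\frac{1-x_P^2}{1-\psi_f(P)x_P}\times
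\begin{cases}b(P)&P\mid f,\\ 1+\kappa(P)\psi_f(P)+\kappa(P^2)&P\nmid f.\end{cases}
$$
If $f\ne1$ and $|x|<1$, then trivially $|\cL(x,\psi_f)|\le|f|$. By Lemma \ref{charsum} and \eqref{kappa}, the sum over $f\neq 1$ converges locally uniformly in $\Delta$. The term $f=1$ has only a simple pole at $x=1/q$, so \eqref{oddpart} gives the last assertion.
\end{proof}

In $\Delta\cap\cU$, we insert \eqref{fepsi} into \eqref{F} and find that
\begin{equation}\label{dual}
F(x,y)=\frac{1-qx^2}{1-qy^2}\sum_{n\ge0}\gamma_n(x)w^nT_n,
\end{equation}
where $T_0=\cZ(v)\sum_E\kappa(E)$ and
$$
T_n=\sum_{\substack{E,V\in\cM\\ d(V)<n}}\kappa(E)v^{d(V)}S_n(EV)\qquad(n\ge1).
$$
We compare $T_n$ with the sum
$$
T_n^\square=\sum_{\substack{E,V\in\cM\\ EV=\square}}\kappa(E)v^{d(V)}S_n(EV)\qquad(n\ge0),
$$
in which $d(V)$ is unrestricted. For a given $E$, at most $q^{j/2}$ polynomials $V$ of degree $j$ make $EV$ a square. Since $|v|<q^{-1/2}$, this sum converges absolutely, and all the $T_n$ and $T_n^\square$ are holomorphic in $\cU$. Let $A^\square$ be the function obtained from \eqref{oddpart} and \eqref{dual} when each $T_n$ is replaced by $T_n^\square$.

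\section{Contribution from the squares}\label{squares}

Here we express $A^\square$ through an Euler product and locate its poles.

\begin{lemma}\label{sq}
Let $\cB(x,y)=\prod_P\cB_P$, where
\begin{equation}\label{BP}
\cB_P=1+\frac{w_P(1-v_P^2)+y_P^2\,(x_P^2-|P|^{-1})}{1-x_P^2}.
\end{equation}
In $\Delta\cap\cU$ we have
\begin{equation}\label{Asq}
A^\square=\frac{q(1-qx^2)}{(1-q^2x^2)(1-qy^2)}\cdot\frac{\cB(x,y)+\cB(x,-y)}2
\end{equation}
and
\begin{equation}\label{Bcont}
\cB(x,y)\prod_{k\ge0}(1-qwx^{2k})=\prod_P\Big(\cB_P\prod_{k\ge0}(1-w_Px_P^{2k})\Big).
\end{equation}
The right side of \eqref{Bcont} converges absolutely and is holomorphic in all of $\cU$.
\end{lemma}

\begin{proof}
In $\Delta\cap\cU$ we have $|w|<q^{-3/2}$, so the sums and products below converge absolutely. If $EV$ is a square, then $\chi_{EV}(f)$ is $1$ when $(f,EV)=1$ and $0$ otherwise. Hence, using $x_Pv_P=|P|^{-1}$,
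$$
\sum_{n\ge0}w^nT_n^\square
=\prod_P\Big(b(P)w_P+\frac{1+\kappa(P)v_P+\kappa(P^2)}{1-v_P^2}\Big)
=\cZ(v^2)\cB(x,y).
$$
The function $T_n^\square$ is even in $y$. It is also even in $x$, since $x\mapsto-x$ multiplies its general term by $(-1)^{d(EV)}=1$. The operation \eqref{oddpart} therefore replaces $\gamma_n(x)$ in \eqref{dual} by
$$
\frac{\gamma_n(x)-(-1)^n\gamma_n(-x)}{2x}=
\begin{cases}0&n\text{ odd},\\[1mm] \dfrac{1-qx^2}{x^2(q^2x^2-1)}&n\text{ even}.\end{cases}
$$
Averaging over $\pm y$ selects the even $n$, and $\cZ(v^2)=qx^2/(qx^2-1)$. This proves \eqref{Asq}.

Formula \eqref{Bcont} follows from the Euler product for $\cZ$. On compact subsets of $\cU$,
$$
\prod_{k\ge0}(1-w_Px_P^{2k})=1-\frac{w_P}{1-x_P^2}+O(|w_P|^2).
$$
So the factor at $P$ in \eqref{Bcont} is $1+O(|w_P|^2+|v_P|^2+|y_P|^2)$. As $|w|,|v|,|y|<q^{-1/2}$, the product converges absolutely and locally uniformly.
\end{proof}

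\section{Error from the non-squares}\label{nonsquares}

We next show that $A^\square$ accounts for all the poles of $A$ in $\cU$.

\begin{lemma}\label{nonsq}
The difference $A-A^\square$ extends holomorphically from $\Delta\cap\cU$ to $\cU$.
\end{lemma}

\begin{proof}
Fix a compact subset of $\cU$ and let $n\geq1$. The difference $T_n-T_n^\square$ consists of the terms with $EV\ne\square$ and $d(V)<n$, minus those with $EV=\square$ and $d(V)\ge n$. By Lemma \ref{charsum} and \eqref{kappa},
$$
T_n-T_n^\square\ll q^{(1/2+\epsilon)n}\sum_{j<n}\big(q^{1+\epsilon}|v|\big)^j
+q^{(1+\epsilon)n}\sum_{j\ge n}\big(q^{1/2}|v|\big)^j
\ll\big(q^{3/2+2\epsilon}|v|\big)^n,
$$
because $q^{-1}<|v|<q^{-1/2}$. Since $wv=y/\sqrt q$, it follows that
$$
w^n(T_n-T_n^\square)\ll\big(q^{1+2\epsilon}|y|\big)^n.
$$
Taking $\epsilon$ small, we see that $\sum_n\gamma_n(x)w^n(T_n-T_n^\square)$ converges uniformly on the compact set.
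\end{proof}

\section{Continuation by symmetry}\label{symmetry}

For odd $m\ge1$ put
$$
Q_m(x,w)=(1-q^2w^2x^{2m-2})(1-q^2x^2w^{2m-2}),
$$
and let $Q=Q_1Q_3Q_5\cdots$. This product is symmetric, and holomorphic for $|x|,|w|<1$.

\begin{proposition}\label{cont}
The Taylor series of $Q(x,w)A(x,w)$ at the origin converges absolutely in
$$
\Omega=\{|x|<1,\ |w|<1,\ |xw|<q^{-1/2}\}.
$$
\end{proposition}

\begin{proof}
Write $QA=\sum c_{ij}x^iw^j=\sum c_{ij}q^{j/2}x^{i+j}y^j$. As a function of $(x,y)$, this is holomorphic in $\Delta\cup\cU$, by Lemmas \ref{swap}, \ref{sq} and \ref{nonsq}. Express $c_{ij}q^{j/2}$ by Cauchy's formula on the torus $|x|=q^{-\epsilon}$, $|y|=q^{-3}$ in the bidisc $\Delta$. This torus also lies in $\cU$, so we may enlarge the second circle to $|y|=q^{-1-\epsilon}$. We obtain
$$
c_{ij}\ll q^{j/2+2\epsilon(i+j)}.
$$
For $j\le i$ this gives
$$
c_{ij}x^iw^j\ll\big(q^{1/2+4\epsilon}|xw|\big)^j\big(q^{2\epsilon}|x|\big)^{i-j}.
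$$
As $\epsilon$ is arbitrary, the terms with $j\le i$ are absolutely summable at each point of $\Omega$. So are the terms with $j>i$, because $c_{ij}=c_{ji}$ by \eqref{sym}.
\end{proof}

Thus $A$ is meromorphic and symmetric in $\Omega$. The connected set $\Delta\cup\cU$ is carried into $\Omega$ by $(x,y)\mapsto(x,w)$, so this continuation agrees with the previous one.

It remains to evaluate $A_m=Q_mA$ on the curve $qwx^{m-1}=1$, for $m=1$ and $m=3$. For this we need the products
\begin{align}
\cC(u)&=(1-u)\prod_P\frac{1-u_P/(|P|+1)}{1-u_P/|P|}, && |u|<q,\label{Cdef}\\
\cD(u)&=\prod_P\Big(1-\frac1{|P|}\Big)\Big(1+\frac{u_P(1-u_P^3)}{(|P|u_P-1)(1+u_P)}\Big), && q^{-1}<|u|<1.\label{Ddef}
\end{align}
Their factors are $1+O(|u_P||P|^{-2})$ and $1+O(|u_P||P|^{-1}+|u_P|^{-1}|P|^{-2})$ respectively, so both are holomorphic in the stated regions. For $|u|<1$ we have $\prod_P(1-u_P/|P|)=1-u$, whence $\cC(q^{-s})=C(s)$. Put
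\begin{equation}\label{Phi}
\Phi_1(u)=(q-1)\cC(u),\qquad
\Phi_3(u)=\frac{q(1-u)(1-qu^2)}{(q-u)(1-qu)}\,\cD(u).
\end{equation}

\begin{lemma}\label{curves}
We have
$$
A_1\Big(x,\frac1q\Big)=\Phi_1(qx^2)\quad\text{for } |x|<1,\qquad
A_3\Big(x,\frac1{qx^2}\Big)=\Phi_3\Big(\frac1{qx^2}\Big)\quad\text{for } q^{-1/2}<|x|<1.
$$
\end{lemma}

\begin{proof}
In these ranges the curve $qwx^{m-1}=1$ lies in $\Omega$, and no factor of $Q/Q_m$ vanishes identically on it. Both sides are therefore meromorphic in $x$, and it suffices to treat real $x$ slightly less than $1$. Then $y=q^{-3/2}x^{-m}$, so $(x,y)\in\cU$. At such a point $A-A^\square$ is holomorphic by Lemma \ref{nonsq}, and $\cB(x,-y)$ is holomorphic by \eqref{Bcont}. Hence \eqref{Asq} gives
\begin{equation}\label{Am}
A_m=(1-q^2x^2w^{2m-2})\,\frac{q(1-qx^2)}{(1-q^2x^2)(1-qy^2)}\,\cB^*,
\end{equation}
where $\cB^*$ is the value of $(1-qwx^{m-1})\cB(x,y)$ at this point. We compute $\cB^*$ from \eqref{Bcont}. The factors with $2k>m-1$ may be cancelled from its two sides, since for them $|wx^{2k}|<1/q$.

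If $m=1$, then $w_P=|P|^{-1}$ and $w_Pv_P^2=y_P^2$, so \eqref{BP} becomes
$$
\cB_P=\frac{(1-y_P^2)(1+|P|^{-1}-x_P^2)}{1-x_P^2}.
$$
Therefore
$$
\cB^*=\prod_P\cB_P\Big(1-\frac1{|P|}\Big)=(1-qy^2)\Big(1-\frac1q\Big)\frac{\cC(qx^2)}{1-qx^2},
$$
and \eqref{Am} is the first formula.

If $m=3$, then $x_P^2=(|P|w_P)^{-1}$, $v_P^2=w_P/|P|$ and $y_P^2=w_P^3$, so \eqref{BP} becomes
$$
\cB_P=1+w_P+\frac{w_P(1-w_P^3)}{|P|w_P-1}.
$$
Therefore
$$
(1-qw)\cB^*=\prod_P\cB_P(1-w_P)\Big(1-\frac1{|P|}\Big)=(1-qw^2)\cD(w).
$$
Since $q^2x^2w^4=qy^2$ and $qx^2=1/w$, equation \eqref{Am} is the second formula.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{last}

We have $Q_m(t,t)=(1-q^2t^{2m})^2$. By Proposition \ref{cont}, the even function $A(t,t)$ is meromorphic for $|t|<q^{-1/4}$. Its poles there lie among the points $\pm\rho$, where $\rho^m=1/q$ and $m\in\{1,3\}$. Integrating over $|t|=q^{-(1+\epsilon)/4}$ and using \eqref{sym}, we get
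\begin{equation}\label{res}
M(g)=-2\sum_{m\in\{1,3\}}\ \sum_{\rho^m=1/q}\operatorname*{Res}_{t=\rho}\frac{A(t,t)}{t^{2g+1}}+O\big(q^{g(1+\epsilon)/2}\big).
\end{equation}

Fix $m$ and $\rho$. The function $A_m$ is holomorphic at $(\rho,\rho)$ and symmetric, so its two partial derivatives agree there. Up to $O(\tau^2)$, the value $A_m(\rho e^{\alpha\tau},\rho e^{\beta\tau})$ thus depends only on $\alpha+\beta$. We may therefore replace $(\alpha,\beta)=(1,1)$ by $(2,0)$ when $m=1$, and by $(-2,4)$ when $m=3$. These choices put the point on the curves of Lemma \ref{curves}, and in both cases we find
$$
A_m(\rho e^\tau,\rho e^\tau)=\Phi_m(\rho e^{4\tau})+O(\tau^2).
$$
Substitute $t=\rho e^\tau$, and use $(1-e^{2m\tau})^{-2}=(2m\tau)^{-2}(1-2m\tau+O(\tau^2))$. The contribution of $\rho$ to \eqref{res} is then
\begin{equation}\label{contribution}
-2\operatorname*{Res}_{\tau=0}\frac{\Phi_m(\rho e^{4\tau})\,\rho^{-2g}e^{-2g\tau}}{(1-e^{2m\tau})^2}
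=\frac{\rho^{-2g}}{m^2}\Big[(g+m)\Phi_m(\rho)-2\rho\,\Phi_m'(\rho)\Big].
\end{equation}

For $m=1$ we have $\rho=1/q$, $\cC(\rho)=C(1)$ and $\rho\,\cC'(\rho)=-C'(1)/\log q$. So \eqref{contribution} equals
$$
(q-1)q^{2g}\Big[(g+1)C(1)+\frac{2C'(1)}{\log q}\Big].
$$
This is the main term of the theorem, because $q-1=q/\zeta(2)$.

For $m=3$ we have $\rho=\omega q^{-1/3}$ with $\omega^3=1$, and $\rho^{-2g}=\omega^gq^{2g/3}$. The three values of \eqref{contribution} add up to $q^{(2g+1)/3}R_g(2g+1)$, where
\begin{equation}\label{R}
R_g(z)=\frac1{9q^{1/3}}\sum_{\omega^3=1}\omega^g
\left[\frac{z+5}2\,\Phi_3\Big(\frac{\omega}{q^{1/3}}\Big)-\frac{2\omega}{q^{1/3}}\,\Phi_3'\Big(\frac{\omega}{q^{1/3}}\Big)\right]
\end{equation}
and $\Phi_3$ is given by \eqref{Ddef} and \eqref{Phi}. This proves Theorem \ref{main}. \qed

\begin{remark}\label{period}
The dependence on $g$ modulo $3$, found in \cite{jung}, cannot be removed. Let $\rho^3=1/q$ and $a=\rho^{d(P)}$. The factor of $\cD(\rho)$ at $P$ is
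$$
\frac{(1-a^3)(1+a-a^2-a^6)}{(1-a^2)(1+a)}.
$$
If $a$ is real, then $0<a<1$ and this factor is positive. Otherwise $1+a-a^2-a^6$ has imaginary part $\pm\frac{\sqrt3}2(|a|+|a|^2)\neq0$. Hence $\Phi_3(\rho)\ne0$ for all three $\rho$, and the coefficient of $z$ in \eqref{R} is a non-constant function of $g$.
\end{remark}

\begin{remark}
The summand $\omega=1$ of \eqref{R} comes from the one pole taken into account in \cite{florea}, where our $\cD(u)$ appears as $\prod_P\cD_P(u/q,u)$. The coefficient of $z$ in this summand is
$$
\frac{\zeta(5/3)\zeta(7/3)}{18\,q^{2/3}\zeta(4/3)^2}\,\cD(q^{-1/3}),
$$
as in Florea's polynomial. The constant terms also agree, except in the part involving $\cD'/\cD$, for which the expression printed in the arXiv version of \cite{florea} differs from the one given by \eqref{R}.
\end{remark}

\end{document}
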